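\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{mod}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\cY}{\overline{Y}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\Hm}{\mathcal{H}}

\begin{document}

\title[Carath\'eodory's theorem: a short proof]{A short proof of Carath\'eodory's theorem for quasiconformal Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikonen proved that a quasiconformal homeomorphism from the unit disk onto a
metric Jordan domain $Y$ of finite area extends to a continuous, monotone
surjection from the closed disk onto the completion of $Y$. We prove this
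theorem in about a page, starting from the definition of modulus.

One length--area estimate shows that the closure of the graph of the map is
again a graph. Its slices, which are the fibers of the extension, are decreasing
intersections of continua. Only one of the two inequalities defining
quasiconformality is needed.
\end{abstract}

\maketitle

\section{Introduction}

Given a metric space $(Y,d)$, write $\cY$ for its completion and
$\partial Y=\cY\setminus Y$. Let $\D$ be the open unit disk. A homeomorphism
$\phi\colon\D\to Y$ is \emph{quasiconformal} if, for some $K\geq1$, every
family $\Gamma$ of paths in $\D$ satisfies
\begin{equation}\label{eq:QC}
    \Mod\Gamma\leq K\Mod\phi\Gamma
\end{equation}
as well as $\Mod\phi\Gamma\leq K\Mod\Gamma$. The modulus is recalled in
Section~\ref{sec:notation}.

As in \cite[Section 1]{Iko21}, the space $Y$ is called a \emph{quasiconformal
Jordan domain} if it is a quasiconformal image of $\D$, the spaces $\cY$ and
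$\partial Y$ are homeomorphic to $\cD$ and $\Sone$, respectively, and the
Hausdorff measure $\Hm^{2}(\cY)$ is finite.

\subsection{Carath\'eodory's theorem}

Our purpose is to give a short proof of the main result of \cite{Iko21}. A
\emph{continuum} is a nonempty compact connected set, and a continuous
surjection is \emph{monotone} when all of its fibers are continua.

\begin{thm}[{Ikonen \cite[Theorem 1.1]{Iko21}}]\label{thm:main}
If $Y$ is a quasiconformal Jordan domain, then every quasiconformal
homeomorphism $\phi\colon\D\to Y$ extends to a continuous, surjective and
monotone map $\Phi\colon\cD\to\cY$, and $\Phi(\Sone)=\partial Y$.
\end{thm}

For a Riemann map onto a planar Jordan domain, Carath\'eodory's classical
theorem says that $\Phi$ is even a homeomorphism. In the metric setting $\Phi$
may collapse an arc of $\Sone$; see \cite[Section 1.1]{Iko21}.

\subsection{Earlier arguments}

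The proof in \cite{Iko21} rules out a nondegenerate cluster set of $\phi$ by
means of a lower bound for modulus in $\cY$. That bound rests on the coarea
inequality, a separation lemma, and the existence of rectifiable arcs in
continua of finite length. The proof also uses the Sobolev characterization of
quasiconformality \cite{Wil12} to show that images of crosscuts have endpoints,
and it obtains monotonicity from a further argument with Jordan curves. We need
none of these tools, because we take the lower bound in the disk, where polar
coordinates are available. In $Y$ we need only an upper bound, and a constant
density provides it.

This way of comparing moduli is old. It appears in the Euclidean boundary theory
of V\"ais\"al\"a \cite[Section 17]{Vai71} and N\"akki \cite{Nak72}, and
Ryazanov and Salimov carried it over to metric measure spaces; see \cite{RS07},
\cite[Chapter 13]{MRSY09}, and the statement in \cite[Theorem 2.1]{SA12}. Their
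theorem on inverses of $Q$-homeomorphisms is the closest earlier result that we
know, and it offers a second route to Theorem~\ref{thm:main}. One checks that
$\partial\D$ is weakly flat, which is a uniform modulus bound for pairs of
continua crossing an annulus, and applies their theorem to $\phi^{-1}$ with
constant $Q$. This gives a continuous extension. Monotonicity then has to be
proved separately, for instance as for planar Jordan domains in
\cite[Lemma 2.5]{IKO12}.

Our Lemma~\ref{lemm:separation} is the idea behind those results, reduced to the
one case that is needed, and its computation is the classical length--area
method \cite[Section 2.2]{Pom92}. We do not claim either as new. The remaining
simplification is to construct the fibers before the map. They are continua by
construction, and the lemma says that they are disjoint. Existence, continuity,
surjectivity and monotonicity of $\Phi$ then follow together. No result quoted
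in this subsection is used in the proof.

\subsection{Outline}
Section~\ref{sec:prelim} recalls the definitions and describes small
neighborhoods in $\cY$. Section~\ref{sec:car} proves Theorem~\ref{thm:main}.
Section~\ref{sec:conc}, on which the proof does not depend, examines the
hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

We write $B(x,r)$ and $S(x,r)$ for the open disk and the circle in the plane
with center $x$ and radius $r$. A \emph{domain} is a nonempty open connected
set. The measure $\Hm^{2}$ is normalized to agree with Lebesgue measure in the
plane.

For a family $\Gamma$ of paths in a metric space $X$,
\[
    \Mod\Gamma=\inf_{\rho}\int_{X}\rho^{2}\,d\Hm^{2}.
\]
Here $\rho\colon X\to[0,\infty]$ ranges over the \emph{admissible} Borel
functions, namely those with $\int_{\gamma}\rho\,ds\geq1$ for each rectifiable
$\gamma\in\Gamma$. We put $\phi\Gamma=\{\phi\circ\gamma:\gamma\in\Gamma\}$.

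We quote two textbook facts.
\begin{enumerate}[label=(\alph*)]
    \item\label{fact:invariance} A continuous injection from an open subset of
    $\mathbb{R}^{2}$ into $\mathbb{R}^{2}$ has open image
    \cite[Theorem 2B.3]{Hat02}.
    \item\label{fact:nested} The intersection of a decreasing sequence of
    continua in a metric space is a continuum \cite[Theorem 28.2]{Wil70}.
\end{enumerate}

\subsection{Quasiconformal Jordan domains}

Let $Y$ and $\phi$ be as in Theorem~\ref{thm:main}. The space $\cY$ is compact,
and the only other topological information we need about it is the following.

\begin{lemm}\label{lemm:basis}
Each $y\in\cY$ has a neighborhood basis $N_{1}(y)\supset N_{2}(y)\supset\cdots$
in $\cY$ for which the sets $U_{n}(y)=N_{n}(y)\cap Y$ are domains in $Y$.
\end{lemm}

\begin{proof}
Choose a homeomorphism $h\colon\cD\to\cY$. By \ref{fact:invariance}, the set
$h^{-1}(Y)=h^{-1}(\phi(\D))$ is open in the plane, so it lies in $\D$. Hence the
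topological circle $h^{-1}(\partial Y)$ contains $\Sone$. The two are equal,
since a proper subset of a circle embeds in $\mathbb{R}$ and $\Sone$ does not.
Thus $h(\D)=Y$. Take $N_{n}(y)=h\bigl(\cD\cap B(h^{-1}(y),1/n)\bigr)$. Then
$U_{n}(y)$ is the image of the nonempty open convex set
$\D\cap B(h^{-1}(y),1/n)$.
\end{proof}

\section{Carath\'eodory's theorem}\label{sec:car}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be the closure of the graph of $\phi$ in the compact space
$\cD\times\cY$. For $y\in\cY$, consider the slice $G_{y}=\{x:(x,y)\in G\}$. A
point $x$ belongs to $G_{y}$ exactly when $W\times N_{n}(y)$ meets the graph of
$\phi$ for every $n$ and every neighborhood $W$ of $x$. In other words,
\begin{equation}\label{eq:slice}
    G_{y}=\bigcap_{n=1}^{\infty}\overline{\phi^{-1}(U_{n}(y))}.
\end{equation}
The sets $\phi^{-1}(U_{n}(y))$ are nonempty, connected and decreasing, so
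$G_{y}$ is a continuum by \ref{fact:nested}. If $y\neq y'$, then
$d(U_{n}(y),U_{n}(y'))>0$ for large $n$, and Lemma~\ref{lemm:separation} below
gives $G_{y}\cap G_{y'}=\emptyset$.

The projection $G\to\cD$ is therefore injective. Its image is compact and
contains $\D$, so it is a continuous bijection between compact metric spaces,
and hence a homeomorphism. Thus $G$ is the graph of a continuous map
$\Phi\colon\cD\to\cY$ extending $\phi$. Each fiber $\Phi^{-1}(y)=G_{y}$ is a
continuum, so $\Phi$ is surjective and monotone.

For $y\in Y$, the continuity of $\phi^{-1}$ at $y$ gives
$G_{y}=\{\phi^{-1}(y)\}\subset\D$. For $y\in\partial Y$, we have
$G_{y}\subset\Sone$ because $\Phi(\D)=Y$. Hence $\Phi(\Sone)=\partial Y$. It
remains to prove the lemma.

\begin{lemm}\label{lemm:separation}
If $U,V\subset Y$ are domains with $\delta=d(U,V)>0$, then $A=\phi^{-1}(U)$ and
$A'=\phi^{-1}(V)$ have disjoint closures in $\cD$.
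\end{lemm}

\begin{proof}
Let $\Gamma$ consist of the paths in $\D$ that join $A$ to $A'$. Every path in
$\phi\Gamma$ has length at least $\delta$, so the constant $1/\delta$ is
admissible for $\phi\Gamma$. By \eqref{eq:QC},
\[
    \Mod\Gamma\leq K\delta^{-2}\,\Hm^{2}(Y)<\infty.
\]
Hence some $\rho\in L^{2}(\D)$ is admissible for $\Gamma$.

Suppose that $x\in\overline{A}\cap\overline{A'}$. Choose $R>0$ so small that
neither of the domains $A$, $A'$ is contained in $B(x,R)$. Being connected, both
meet $E_{r}=S(x,r)\cap\D$ for every $0<r<R$. The set $E_{r}$ is a circular arc
or a whole circle, so it contains a simple path belonging to $\Gamma$. By
admissibility and the Cauchy--Schwarz inequality,
\[
    1\leq\Bigl(\int_{E_{r}}\rho\,ds\Bigr)^{2}
     \leq 2\pi r\int_{E_{r}}\rho^{2}\,ds .
\]
Polar coordinates around $x$ now give the contradiction
\[
    \int_{\D}\rho^{2}\,d\Hm^{2}
    \geq\int_{0}^{R}\int_{E_{r}}\rho^{2}\,ds\,dr
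    \geq\int_{0}^{R}\frac{dr}{2\pi r}=\infty. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conc}

Section~\ref{sec:car} applies to any homeomorphism $\phi\colon\D\to Y$
satisfying \eqref{eq:QC}, provided that $\Hm^{2}(Y)<\infty$, that $\cY$ is
compact, and that the conclusion of Lemma~\ref{lemm:basis} holds. The reverse
modulus inequality and the measure of $\partial Y$ play no role.

The two topological conditions are also necessary. Suppose that $\Phi$ is an
extension as in Theorem~\ref{thm:main}. Then $\cY=\Phi(\cD)$ is compact. Given
$y\in\cY$, let $W_{n}$ be the open $1/n$-neighborhood in $\cD$ of the continuum
$F=\Phi^{-1}(y)$, and put $N_{n}(y)=\Phi(W_{n})$. These sets shrink to $y$ by
uniform continuity. Each is a neighborhood of $y$, since it contains the open
set $\cY\setminus\Phi(\cD\setminus W_{n})$. The set $W_{n}\cap\D$ is the union
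of the convex sets $B(x,1/n)\cap\D$ over $x\in F$, and two of these meet when
their centers are less than $1/n$ apart. As $F$ is connected, $W_{n}\cap\D$ is a
domain, and so is $N_{n}(y)\cap Y=\phi(W_{n}\cap\D)$.

Finally, $\phi$ need not be injective. Let $Y$ be a $2$-manifold without
boundary such that $\cY$ is a closed disk of finite area and $\partial Y$ is a
circle. Then the conclusion of Theorem~\ref{thm:main} holds for every proper
monotone surjection $\phi\colon\D\to Y$ satisfying \eqref{eq:QC}. This includes
the weakly quasiconformal maps of Ntalampekos and Romney \cite{NR22}.
Injectivity was used in three places. In Lemma~\ref{lemm:basis}, one can apply
\ref{fact:invariance} to charts of $Y$ instead of $\phi$. Preimages of domains
are still domains, because $\phi$ is a closed surjection with connected fibers.
The inclusion $G_{y}\subset\D$ for $y\in Y$ follows from properness.

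\end{document}
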